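\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}

\newcommand{\QX}{{\mathbb Q}}
\newcommand{\NX}{{\mathbb N}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\gl}{{\rm gl}}
\newcommand{\Gal}{{\rm Gal}_\Delta}
\newcommand{\pa}{\partial}
\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\frakm}{{\mathfrak m}}

\title{A Short Proof of the Fundamental Theorem of Parameterized Picard-Vessiot Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Fundamental Theorem in Cassidy and Singer's Galois theory of parameterized linear differential equations. It covers existence and uniqueness of the extension, the structure of the Galois group, the Galois correspondence and normal subgroups, for any finite number of principal and parametric derivations. Beyond elementary algebra it uses four textbook facts, the deepest being the Ritt-Raudenbush basis theorem. It needs no constrained extensions, no torsors, and no theory of algebraic or differential algebraic groups.
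\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Galois theory that Cassidy and Singer \cite{CS} attach to a linear system
\[ \frac{\pa Y}{\pa x} = A(x,t_1,\ldots,t_m)\,Y \]
whose coefficients depend on parameters. One adjoins to the coefficient field a fundamental matrix together with its derivatives in all the variables, and studies the automorphisms of the resulting differential field. They form a matrix group cut out by differential equations in the parameters. For instance, $y=x^t$ solves $\pa_xy=(t/x)y$, and the automorphisms multiply it by the functions $a(t)$ for which $\pa_ta/a$ is constant. The Fundamental Theorem (\cite{CS}, Theorem 3.5 and, in general form, Theorem 9.5) says that this field exists, is unique, and has a full Galois correspondence.

\medskip
Two steps of the original proof rest on substantial outside theory. The first is that the field one constructs has no new constants. This is deduced from Kolchin's theory of constrained extensions, at a point essentially equivalent to elimination of quantifiers for differentially closed fields. The second is that the fixed field of a normal subgroup again comes from a linear system. This is deduced from a torsor theorem and from results on quotients of linear differential algebraic groups and on their function fields.

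\medskip
We replace both steps by direct arguments. For the first, it is enough to extend a specialization as a homomorphism of {\em rings}, with no regard for the derivations, and this follows from Dickson's lemma and ordinary commutative algebra. For the second, the invariant denominators that one needs can be written down, in the form
\[ \frac{w_1w_2\cdots w_N}{\mbox{Wronskian of } w_1,\ldots,w_N}\ . \]
The remaining steps follow the classical pattern and are reduced to two short lemmas. A comparison with other proofs, and the sources of the ideas we have borrowed, will be found in the Final Comments.

\medskip
Section~\ref{review} fixes notation and lists the results that we quote. Section~\ref{ppv} states the theorem and illustrates it with an example. Section~\ref{proofsec} contains the whole proof, and Section~\ref{final} discusses earlier work.

\section{Review of Differential Algebra}\label{review}

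All rings are commutative and contain $\QX$. A {\em $\Delta$-ring} is a ring with a finite set $\Delta$ of commuting derivations. A nonzero $\Delta$-ring is {\em simple} if it has no $\Delta$-ideals other than $0$ and itself. For $\Sigma\subset\Delta$ we write $\Theta_\Sigma$ for the free commutative monoid generated by $\Sigma$, and $C_R^\Sigma$ for the ring of {\em $\Sigma$-constants} of $R$, the elements killed by all members of $\Sigma$. If $z$ is a tuple or a matrix, $k\{z\}_\Sigma$ and $k\langle z\rangle_\Sigma$ are the ring and the field generated over $k$ by the entries of all $\theta z$, $\theta\in\Theta_\Sigma$. When $X$ is a matrix of $\Sigma$-indeterminates, $k\{X\}_\Sigma$ is the ring of differential polynomials.

\begin{defin} Let $C$ be a $\Pi$-field.
\begin{enumerate}
\item $C$ is {\em differentially closed} if every finite system $P_1=\cdots=P_s=0$, $Q\neq0$, given by differential polynomials over $C$ and solvable in some $\Pi$-field containing $C$, is solvable in $C$.
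\item A subset of $\GL_n(C)$ is {\em Kolchin-closed} if it is the set of zeros in $\GL_n(C)$ of finitely many differential polynomials over $C$. A {\em linear differential algebraic group} is a Kolchin-closed subgroup of $\GL_n(C)$.
\end{enumerate}
\end{defin}

We shall quote the following four facts.
\begin{enumerate}
\item[(A)] A maximal proper differential ideal of a differential ring containing $\QX$ is prime (\cite{DAAG}, Ch.~I.2, Exercise 3).
\item[(B)] (Ritt-Raudenbush; \cite{DAAG}, Ch.~III.4.) Any set of differential polynomials in finitely many variables over a differential field has a finite subset with the same zeros in every differential extension field.
\item[(C)] (Dickson; \cite{CLO}, Ch.~2.4.) Any subset of $\NX^m$ has only finitely many minimal elements for the componentwise order.
\item[(D)] (\cite{AM}, Proposition 5.23.) Let $B\subset S$ be integral domains, with $S$ finitely generated as a $B$-algebra. There is a nonzero $b\in B$ such that any homomorphism $\phi$ from $B$ to an algebraically closed field, with $\phi(b)\ne0$, extends to $S$.
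\end{enumerate}
By (B), the zero set in $\GL_n(C)$ of an arbitrary family of differential polynomials is Kolchin-closed, and descending chains of Kolchin-closed sets stabilize.

\section{Parameterized Picard-Vessiot Theory}\label{ppv}

From now on $\Delta$ is the disjoint union of a nonempty set $\Lambda$ of principal derivations and a set $\Pi$ of parametric derivations. We fix a $\Delta$-field $k$ and {\em assume that $C=C_k^\Lambda$ is a differentially closed $\Pi$-field}. We consider a system
\begin{equation}\label{system}
\pa Y=A_\pa Y \qquad (\pa\in\Lambda),
\end{equation}
where the matrices $A_\pa\in\gl_n(k)$ satisfy the integrability conditions
\begin{equation}\label{integrable}
\pa A_{\pa'}-\pa'A_\pa=[A_\pa,A_{\pa'}] \qquad (\pa,\pa'\in\Lambda).
\end{equation}
A {\em fundamental matrix} is an invertible solution of (\ref{system}) with entries in a $\Delta$-ring containing $k$. If $Z_1,Z_2$ are two such matrices over the same ring, differentiation shows that the entries of $Z_1^{-1}Z_2$ are $\Lambda$-constants.

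\begin{defin}
A {\em parameterized Picard-Vessiot extension (PPV-extension)} of $k$ for (\ref{system}) is a $\Delta$-field $K=k\langle Z\rangle_\Delta$, where $Z$ is a fundamental matrix and $C_K^\Lambda=C$. Its {\em PPV-group} $\Gal(K/k)$ is the group of $k$-automorphisms of $K$ that commute with $\Delta$.
\end{defin}

For $\sigma\in\Gal(K/k)$ we have $\sigma(Z)=Zg_\sigma$ with $g_\sigma\in\GL_n(C)$. The map $\sigma\mapsto g_\sigma$ is an injective homomorphism, and we use it to regard $\Gal(K/k)$ as a subgroup of $\GL_n(C)$. Another choice of $Z$ changes this subgroup by a conjugation, which preserves Kolchin-closed sets. The fixed field of a subgroup $H$ is denoted by $K^H$.

\begin{thm}[Cassidy and Singer]\label{main} Let $k$ and (\ref{system}) be as above.
\begin{enumerate}
\item The system has a PPV-extension $K$, and any two are $\Delta$-isomorphic over $k$.
\item $G=\Gal(K/k)$ is a linear $\Pi$-differential algebraic subgroup of $\GL_n(C)$.
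\item The maps $F\mapsto\Gal(K/F)$ and $H\mapsto K^H$ are mutually inverse bijections between the $\Delta$-fields $F$ with $k\subset F\subset K$ and the Kolchin-closed subgroups $H$ of $G$.
\item Let $F$ and $H$ correspond to each other. The following are equivalent:
\begin{enumerate}
\item $H$ is normal in $G$;
\item $\sigma(F)=F$ for all $\sigma\in G$;
\item $F$ is a PPV-extension of $k$ for some integrable system.
\end{enumerate}
When they hold, restriction $G\to\Gal(F/k)$ is surjective with kernel $H$, so that $\Gal(F/k)\cong G/H$.
\end{enumerate}
\end{thm}

\begin{remarks}
1. This is Theorem 9.5 of \cite{CS}. The case $\Lambda=\{\pa_0\}$ is their Theorem 3.5, and the case $\Pi=\emptyset$ is the classical Picard-Vessiot theorem. As in their Definition 3.4, we require a PPV-extension to be generated by $Z$.

\smallskip\noindent
2. The restriction map in conclusion 4 is a homomorphism of differential algebraic groups, not only of abstract groups. We check this in Remark~\ref{rational}.
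\end{remarks}

\begin{example}
Let $\Lambda=\{\pa_x\}$, $\Pi=\{\pa_t\}$ and $k=C(x)$, with $t\in C$. For $\pa_xy=(t/x)y$ one has (\cite{CS}, Example 3.1)
\[ K=k(x^t,\log x),\qquad G=\{a\in C^*\mid \pa_t(\pa_ta/a)=0\}, \]
where $a$ sends $x^t$ to $ax^t$ and $\log x$ to $\log x+\pa_ta/a$. The subgroup $H$ defined by $\pa_ta=0$ has fixed field $F=k(\log x)$. This field is generated by the two-dimensional $G$-stable space $C+C\log x$, and a Wronskian matrix of that space supplies a system for $F$:
\[ M=\begin{pmatrix}1&\log x\\0&1/x\end{pmatrix},\qquad
\pa_xM=\begin{pmatrix}0&1\\0&-1/x\end{pmatrix}M . \]
To prove conclusion 4 we shall show that such a generating space always exists. \hfill$\square$
\end{example}

\section{Proof of the Fundamental Theorem}\label{proofsec}

We begin with three lemmas that do not mention the system (\ref{system}). Conclusion 1 is then proved in Section~\ref{extsec}, conclusions 2 and 3 in Section~\ref{groupsec}, and conclusion 4 in Section~\ref{normalsec}.

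\subsection{Constants and Specializations}

The first lemma is linear algebra.

\begin{lem}\label{descent}
Let $\Sigma$ be a set of derivations (resp.\ automorphisms) of a field $L$, and let $L_0$ be the subfield of elements killed (resp.\ fixed) by $\Sigma$. Let $V$ be an $L_0$-vector space, and let $\Sigma$ act on $L\otimes_{L_0}V$ through the first factor. Then every $\Sigma$-stable $L$-subspace $W$ of $L\otimes_{L_0}V$ is spanned by $W\cap V$.
\end{lem}

\begin{proof}
Choose a basis $\{e_i\}$ of $V$. Some subset of it spans an $L$-complement $W'$ of $W$. Write $e_i=w_i+w_i'$ with $w_i\in W$ and $w_i'\in W'$, so that the $w_i$ span $W$. Both $W$ and $W'$ are $\Sigma$-stable. Since $\Sigma$ kills (resp.\ fixes) $e_i$, it does the same to the component $w_i$. The coordinates of $w_i$ therefore lie in $L_0$.
\end{proof}

The next lemma is the only place where we use that $C$ is differentially closed.

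\begin{lem}\label{points}
Let $L\supset C$ be a $\Delta$-field with $C_L^\Lambda=C$, and let $E=L\{c\}_\Delta$ be a $\Delta$-ring generated over $L$ by a finite tuple $c$ of $\Lambda$-constants. If $b\in E$ is not nilpotent, there is an $L$-$\Delta$-homomorphism $\phi:E\to L$ with $\phi(b)\neq0$.
\end{lem}

\begin{proof}
The ring $B=C\{c\}_\Pi$ consists of $\Lambda$-constants, and multiplication maps $L\otimes_CB$ onto $E$. The kernel is $\Lambda$-stable and meets $B$ in $0$, so it is zero by Lemma~\ref{descent}. Thus $E=L\otimes_CB$. Write $b=\sum e_i\otimes b_i$ with the $e_i$ linearly independent over $C$. Some $b_i$, say $b_1=Q(c)$, is not nilpotent.

Consider the system formed by all the $\Pi$-differential equations over $C$ that $c$ satisfies, together with $Q\ne0$. By (A), the quotient of the nonzero ring $B[1/b_1]$ by a maximal $\Pi$-ideal is a domain, and the system has a solution in its field of fractions. By (B) and the assumption on $C$, it has a solution in $C$. This solution defines a $C$-$\Pi$-homomorphism $\psi:B\to C$ with $\psi(b_1)\ne0$. The map $\phi=1\otimes\psi$ commutes with $\Delta$, and $\phi(b)=\sum e_i\psi(b_i)\neq0$.
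\end{proof}

The third lemma takes the place of the theory of constrained extensions. Note that the homomorphisms in it are not required to be differential.

\begin{lem}\label{extend}
Let $B\subset S$ be $\Pi$-rings, where $S=B\{z_1,\ldots,z_r\}_\Pi$ is an integral domain. There is a nonzero $b\in B$ such that any ring homomorphism $\phi$ from $B$ to an algebraically closed field, with $\phi(b)\neq0$, extends to a ring homomorphism on $S$.
\end{lem}

\begin{proof}
Identify $\Theta_\Pi$ with $\NX^m$. For an index $u=(\theta,j)$ with $\theta\in\Theta_\Pi$ and $1\le j\le r$, put $z_u=\theta z_j$ and $\theta'u=(\theta'\theta,j)$. Rank the indices first by the order of $\theta$, then by $j$, then lexicographically by $\theta$. Each index has finitely many predecessors, and for $\pa\in\Pi$ we have $u<\pa u$, while $v<u$ implies $\pa v<\pa u$. Hence the rings $S_u=B[z_v\mid v<u]$ satisfy
\[ \pa S_u\subset S_{\pa u},\qquad S_u[z_u]\subset S_{\pa u}. \]

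Call $u$ {\em algebraic} if $z_u$ is a root of a nonzero polynomial $f$ over $S_u$. In that case take $f$ of least degree and put $s_u=f'(z_u)$. This element of $S_u[z_u]$ is nonzero, since the characteristic is zero. We claim that
\begin{equation}\label{separant}
s_u\,z_{\theta u}\in S_{\theta u}\qquad\mbox{for all }\theta\neq1.
\end{equation}
For $\theta=\pa\in\Pi$ this comes from differentiating $f(z_u)=0$. The general case follows by induction from the identity $s_uz_{\pa\theta u}=\pa(s_uz_{\theta u})-(\pa s_u)z_{\theta u}$, since $s_u\in S_{\theta u}$.

By (C) there are finitely many algebraic indices $u_1,\ldots,u_l$ such that every algebraic index has the form $\theta u_i$. Let $N$ bound their orders and put
\[ h=s_{u_1}\cdots s_{u_l},\qquad S'=B[z_v\mid v\mbox{ has order}\le N][1/h]. \]
If $u$ has order greater than $N$, then either $z_u$ is transcendental over $S_u[1/h]$ or, by (\ref{separant}), it belongs to $S_u[1/h]$. Adjoining these $z_u$ in increasing order, we see that $S[1/h]$ is a polynomial ring over $S'$, possibly in infinitely many variables. So every ring homomorphism on $S'$ extends to $S[1/h]$. As $S'$ is a finitely generated $B$-algebra, (D) applied to $B\subset S'$ supplies $b$.
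\end{proof}

\subsection{PPV-extensions}\label{extsec}

Let $X$ be an $n\times n$ matrix of $\Pi$-indeterminates and let $U=k\{X,1/\det X\}_\Pi$. Extend each $\pa\in\Lambda$ from $k$ to $U$ by
\[ \pa(\theta X)=\theta(A_\pa X)\qquad(\theta\in\Theta_\Pi). \]
These derivations commute with $\Pi$. The commutator of two of them commutes with $\Pi$ and vanishes on $k$ and, by (\ref{integrable}), on $X$, so it is zero. Thus $U$ is a $\Delta$-ring, and evaluation at any fundamental matrix is a $k$-$\Delta$-homomorphism.

Choose a maximal $\Delta$-ideal $\frakm$ of $U$. The ring $R=U/\frakm$ is simple, and by (A) it is a domain. Let $K$ be its field of fractions and let $Z$ be the image of $X$.

\begin{prop}\label{existence}
$C_K^\Lambda=C$. Hence $K$ is a PPV-extension of $k$.
\end{prop}

\begin{proof}
Let $c=p/q\in C_K^\Lambda$ with $p,q\in R$. The ring $S=R[1/q]$ is again simple. It is finitely generated as a $\Pi$-ring over $k$, and it contains the $\Delta$-ring $B=k\{c\}_\Pi$. Take $b\in B$ as in Lemma~\ref{extend}. Lemma~\ref{points} gives a $k$-$\Delta$-homomorphism $\phi:B\to k$ with $\phi(b)\neq0$. Then $\phi$ extends to a ring homomorphism from $S$ to an algebraic closure of $k$, so $\ker\phi$ generates a proper ideal of $S$. That ideal is a $\Delta$-ideal, because $\ker\phi$ is stable under $\Delta$, and therefore it is zero. It contains $c-\phi(c)$, so $c\in k$ and hence $c\in C$.
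\end{proof}

The following proposition yields both uniqueness and a sufficient supply of automorphisms.

\begin{prop}\label{isom}
Let $K'=k\langle Z'\rangle_\Delta$ be any PPV-extension for (\ref{system}).
\begin{enumerate}
\item Every $k$-$\Delta$-homomorphism $\sigma:R\to K'$ extends to a $\Delta$-isomorphism of $K$ onto $K'$.
\item If $b=\sum x_i\otimes r_i\in K'\otimes_kR$ is not nilpotent, there is a $k$-$\Delta$-isomorphism $\sigma:K\to K'$ with $\sum x_i\,\sigma(r_i)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Since $R$ is simple, $\sigma$ is injective and extends to $K$. We have $\sigma(Z)=Z'g$ with $g\in\GL_n(C)$, so $\sigma(K)$ contains the entries of $Z'$ and equals $K'$.

\smallskip\noindent
2. The $\Delta$-ring $E=K'\otimes_kR$ contains the fundamental matrices $Z'\otimes1$ and $1\otimes Z$. So $D=(Z'\otimes1)^{-1}(1\otimes Z)$ has $\Lambda$-constant entries, and $E=K'\{D,1/\det D\}_\Delta$. Lemma~\ref{points} gives a $K'$-$\Delta$-homomorphism $\phi:E\to K'$ with $\phi(b)\neq0$. Apply part 1 to $\sigma(r)=\phi(1\otimes r)$.
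\end{proof}

Taking $b=1$ completes the proof of conclusion 1. We may therefore work from now on with the field $K$ just constructed.

\subsection{Galois Groups}\label{groupsec}

\begin{prop}\label{galois} Let $G=\Gal(K/k)$.
\begin{enumerate}
\item $G$ is Kolchin-closed in $\GL_n(C)$.
\item $K^G=k$.
\item If $H$ is a Kolchin-closed subgroup of $G$, then $\Gal(K/K^H)=H$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $g\in\GL_n(C)$. Evaluation at $Zg$ is a $k$-$\Delta$-homomorphism $U\to K$. By Proposition~\ref{isom}.1, $g$ lies in $G$ if and only if this map factors through $R$, that is, if and only if $f(Zg)=0$ for all $f\in\frakm\cap k\{X\}_\Pi$. Let $\{e_i\}$ be a $C$-basis of $K$ and write $f(ZX)=\sum e_if_i(X)$ with $f_i\in C\{X\}_\Pi$. Since $f_i(g)\in C$, the condition $f(Zg)=0$ says that all $f_i(g)$ vanish. So $G$ is Kolchin-closed, by (B).

\smallskip\noindent
2. Let $a=p/q\in K\setminus k$ with $p,q\in R$. There is a $k$-embedding $\tau$ of $k(a)$ into an algebraic closure of $K$ with $\tau(a)\neq a$: send $a$ to $a+1$ if it is transcendental, and to another root of its minimal polynomial if it is not. The homomorphism $x\otimes y\mapsto x\,\tau(y)$ shows that $1\otimes a-a\otimes1$ is not nilpotent in $K\otimes_kk(a)\subset K\otimes_kK$. Multiplying by the unit $1\otimes q$, we find that
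\[ 1\otimes p-a\otimes q\in K\otimes_kR \]
is not nilpotent. Proposition~\ref{isom}.2 gives $\sigma\in G$ with $\sigma(p)\neq a\,\sigma(q)$, that is, $\sigma(a)\neq a$.

\smallskip\noindent
3. Put $F=K^H$ and
\[ J=\{f\in K\{X\}_\Pi\mid f(\tau(Z))=0\mbox{ for all }\tau\in H\}. \]
Let $H$ act on the coefficients in $K\{X\}_\Pi=K\otimes_FF\{X\}_\Pi$. The $K$-subspace $J$ is stable, since $f^\eta(\tau(Z))=\eta\big(f(\eta^{-1}\tau(Z))\big)$ for $\eta,\tau\in H$. By Lemma~\ref{descent}, $J$ is spanned by elements with coefficients in $F$.

Let $\sigma\in\Gal(K/F)$. If $f\in J$ has coefficients in $F$, then $f(\sigma(Z))=\sigma(f(Z))=0$. Hence all of $J$ vanishes at $\sigma(Z)=Zg_\sigma$. If $P\in C\{X\}_\Pi$ vanishes on $H$, then $P(Z^{-1}X)\in J$, and so $P(g_\sigma)=0$. As $H$ is Kolchin-closed, $\sigma\in H$. The opposite inclusion is clear.
\end{proof}

Part 1 is conclusion 2 of the theorem. If $F$ is any $\Delta$-field between $k$ and $K$, then $C_F^\Lambda=C$ and $K$ is a PPV-extension of $F$ for (\ref{system}). By uniqueness, parts 1 and 2 hold for every PPV-extension, so they apply with $F$ in place of $k$. They show that $\Gal(K/F)$ is Kolchin-closed and has fixed field $F$. Together with part 3, this proves conclusion 3.

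\subsection{Normal Subgroups and Wronskians}\label{normalsec}

Let $v=(v_1,\ldots,v_N)$ be a row of elements of $K$ that are linearly independent over $C$. The $K$-span of the rows $\theta v$, $\theta\in\Theta_\Lambda$, is a $\Lambda$-stable subspace of $K^N$, so by Lemma~\ref{descent} it is spanned by vectors in $C^N$. If it were proper, a nonzero vector of $C^N$ would be orthogonal to it, and in particular to $v$, contrary to independence. Hence there are $\theta_1=1,\theta_2,\ldots,\theta_N\in\Theta_\Lambda$ for which $M=(\theta_iv_j)$ is invertible. We call $M$ a {\em Wronskian matrix} of $v$. If $\sigma\in G$ and $\sigma(v)=v\gamma$ with $\gamma\in\GL_N(C)$, then
\begin{equation}\label{wronski}
\sigma(M)=M\gamma,\qquad \sigma(\det M)=\det\gamma\cdot\det M .
\end{equation}

Let $T$ be the set of elements of $K$ whose $G$-orbit spans a finite-dimensional $C$-vector space. It is a $G$-stable ring containing $k$ and the entries of $Z$. It is also stable under each $\pa\in\Delta$: if the orbit of $t$ lies in $\sum Cv_j$, then that of $\pa t$ lies in $\sum Cv_j+\sum C\,\pa v_j$. Consequently $K$ is the field of fractions of $T$.

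\begin{lem}\label{denominator}
If $H$ is a normal subgroup of $G$, then $K^H$ is the field of fractions of $T\cap K^H$.
\end{lem}

\begin{proof}
Let $a\in K^H$. Its ideal of denominators $\fraka=\{t\in T\mid ta\in T\}$ is nonzero and $H$-stable. It suffices to find a nonzero $q\in\fraka$ fixed by $H$, for then $q$ and $qa$ both lie in $T\cap K^H$.

The $H$-orbit of a nonzero element of $\fraka$ spans a finite-dimensional $C$-subspace of $\fraka$. Let $w$ be the determinant of a Wronskian matrix of a basis of this subspace. The matrix has its entries in $T$ and its first row in $\fraka$, so $0\neq w\in\fraka$. By (\ref{wronski}), the line $Cw$ is $H$-stable.

Now choose a basis $w_1=w,w_2,\ldots,w_N$ of the $C$-span of the orbit $Gw$, consisting of elements of that orbit. Since $H$ is normal, each line $Cw_j$ is $H$-stable. Let $d$ be the determinant of a Wronskian matrix of this basis. By (\ref{wronski}), every element of $G$ multiplies $d$ by an element of $C^*$, so $1/d\in T$. An element of $H$ acts on the basis by a diagonal matrix, so it multiplies $d$ and $w_1\cdots w_N$ by the same scalar. Therefore
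\[ q=\frac{w_1w_2\cdots w_N}{d} \]
is fixed by $H$. It is nonzero, and it lies in $wT\subset\fraka$.
\end{proof}

\begin{prop}\label{normal}
If $H$ is a normal subgroup of $G$, then $F=K^H$ is a PPV-extension of $k$.
\end{prop}

\begin{proof}
Since $H$ is normal, $F$ is $G$-stable. So $T\cap F$ is the union of the nonzero finite-dimensional $G$-stable $C$-subspaces $V$ of $F$. By (B), we may choose such a $V$ for which the Kolchin-closed group $\Gal(K/k\langle V\rangle_\Delta)$ is minimal. If $V'$ is another such subspace, then $V+V'$ gives the same group, and conclusion 3 shows that $V'\subset k\langle V\rangle_\Delta$. Thus $k\langle V\rangle_\Delta$ contains $T\cap F$, and by Lemma~\ref{denominator} it equals $F$.

Let $M$ be a Wronskian matrix of a basis of $V$, so that $F=k\langle M\rangle_\Delta$. By (\ref{wronski}), the matrices $B_\pa=(\pa M)M^{-1}$, $\pa\in\Lambda$, are fixed by $G$ and so have entries in $k$. They satisfy the integrability conditions because $\pa\pa'M=\pa'\pa M$. Since $C_F^\Lambda=C$, the field $F$ is a PPV-extension for the system $\pa Y=B_\pa Y$, $\pa\in\Lambda$.
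\end{proof}

We can now prove conclusion 4. Proposition~\ref{normal} shows that (a) implies (c). Suppose that (c) holds, say $F=k\langle M\rangle_\Delta$ with $M\in\GL_N(F)$ a fundamental matrix of a system over $k$. Each $\sigma\in G$ sends $M$ to $M\gamma$ with $\gamma\in\GL_N(C)$, which gives (b). If (b) holds, restriction is a homomorphism $G\to\Gal(F/k)$ with kernel $\Gal(K/F)=H$, which gives (a).

It remains to see that restriction is surjective. Let $\tau\in\Gal(F/k)$ and let $\iota:F\to K$ be the inclusion. Since $\tau$ fixes the matrices $A_\pa$, both $\iota$ and $\iota\tau$ make $K$ a PPV-extension of $F$ for (\ref{system}). Uniqueness over $F$ provides a $\Delta$-automorphism $\sigma$ of $K$ with $\sigma\iota=\iota\tau$. This completes the proof of Theorem~\ref{main}. \hfill$\square$

\begin{remark}\label{rational}
In matrix form, restriction is the map $g_\sigma\mapsto\gamma_\sigma=M^{-1}\sigma(M)$. Write $M=P(Z)/Q(Z)$, where $Q$ and the entries of the matrix $P$ lie in $k\{X\}_\Pi$. Then
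\[ Q(Zg_\sigma)\,\gamma_\sigma=M^{-1}P(Zg_\sigma),\qquad Q(Zg_\sigma)=\sigma(Q(Z))\neq0 . \]
Expanding $Q(ZX)$ and $M^{-1}P(ZX)$ in a $C$-basis of $K$ gives finitely many identities $Q_i(g_\sigma)\gamma_\sigma=P_i(g_\sigma)$, in which $Q_i$ and $P_i$ have coefficients in $C$ and do not depend on $\sigma$. At each point of $G$ some $Q_i$ is nonzero. So restriction is an everywhere defined differential rational map.
\end{remark}

\section{Final Comments}\label{final}

\noindent{\bf Other Proofs.} The proof in \cite{CS} adapts the treatment of the classical theory in \cite{PuSi}, and takes its two hardest inputs from Kolchin's work on constrained extensions \cite{constrained} and from the theory of differential algebraic groups \cite{cassidy,kolchingroups}. Hardouin and Singer \cite{HS} extend the approach through simple rings and torsors to difference equations. Wibmer \cite{wibmer} gives an elementary existence proof that needs only algebraically closed constants, but it is limited to one parametric derivation. Gillet, Gorchinskiy and Ovchinnikov \cite{GGO} allow several parameters and weaken the hypothesis on the constants. They use differential Tannakian categories, both for existence and for normal subgroups. The Galois correspondence is also contained in Landesman's theory \cite{landesman}, built on Kolchin's axiomatic approach to groups, and in the model-theoretic theory of Le\'on S\'anchez and Pillay \cite{LSP}; see \cite{LSM} for a recent account.

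\medskip
These later works reach situations that Theorem~\ref{main} does not cover, and we claim no new generality. The gain here is that the theorem itself, with all four conclusions and any number of derivations, follows from (A)--(D) by the argument of Section~\ref{proofsec} alone. In particular, neither the classical Picard-Vessiot theory nor the existence of quotient groups is assumed.

\bigskip
\noindent{\bf Sources of the Ideas.} Lemma~\ref{descent} is the standard argument on fields of definition (\cite{bourbaki}, Ch.~II.8), and arguments of this kind have been used in Picard-Vessiot theory since Kolchin \cite{kolchin48}. Passing to a quotient by a maximal differential ideal, and comparing two fundamental matrices inside a tensor product, are taken from \cite{PuSi} and \cite{CS}. Sections~\ref{extsec} and~\ref{groupsec} streamline that plan by routing it through Lemma~\ref{points}, which is a form of the differential Nullstellensatz.

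\medskip
Lemma~\ref{extend} is a weak form of the differential Chevalley theorem (\cite{DAAG}, p.~140; \cite{kac}; \cite{rosen}). Rankings and separants go back to Ritt. That $S[1/h]$ is a polynomial ring over a finitely generated algebra is essentially Tressl's structure theorem \cite{tressl}, and Trushin \cite{trushin} derives differential statements from their commutative counterparts in the same spirit. The weak form is all that Proposition~\ref{existence} needs, and we have proved it directly, without characteristic sets or elimination.

\medskip
Lemma~\ref{denominator} is an analogue of the fact that normal subgroups of linear algebraic groups are observable \cite{BHM,RR}. The corresponding statement in the classical Picard-Vessiot theory is proved in \cite{magid} and \cite{CH} with the help of the theory of algebraic groups, and looking for semi-invariants in an ideal of denominators is a standard device. That a group permutes the eigenlines of a normal subgroup is the observation behind Chevalley's construction of quotients (\cite{humphreys}, Section 11.5). The use of a Wronskian matrix to write down the system for $K^H$ is in \cite{CS}, Section 9.4. We have not seen elsewhere the two-Wronskian construction of the invariant $q$, which is what removes the group theory from this part of the proof.

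\end{document}
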